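\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the explosion test for Crump-Mode-Jagers processes
with critical immediate offspring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider general (Crump-Mode-Jagers) branching processes in which an
individual has, on average, one child at the moment of its own birth. For
Poisson reproduction, Alsmeyer, Kolesko, Meiners and Stonner characterized
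explosion by an integral test, under a convexity assumption on the intensity.
We give an elementary, self-contained proof that needs no convexity. Each
implication is obtained by iterating a one-line estimate for a convolution.
The same argument shows that the test remains valid without the Poisson
assumption if the number of early children has a moment of order greater
than one and the number of immediate children is not constant.
\end{abstract}

\section{Introduction}

In a Crump-Mode-Jagers (CMJ) process, every individual bears children at ages
given by its own independent copy of a point process $\xi$ on $[0,\infty)$.
The process explodes if infinitely many births fall into a bounded time
interval. Suppose that the intensity measure $\mu$ of $\xi$ is finite near
zero. Then explosion is impossible if $\mu\{0\}<1$ and has positive
probability if $\mu\{0\}>1$, see \cite[Section 6.2]{Jagers}.

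This note concerns the boundary case $\mu=\delta_0+\mu_+$, where $\mu_+$ is a
measure on $(0,\infty)$. The main theorem of Alsmeyer, Kolesko, Meiners and
Stonner \cite[Theorem 2.7]{AKMS} states that if $\xi$ is Poisson and
$t\mapsto\mu_+((0,t])$ is convex near zero, with generalized inverse
$\mu_+^{-1}$, then explosion has positive probability exactly when
\begin{equation}\label{eq:test}
\int_0^\eps \frac{\mu_+^{-1}(y)}{y|\log y|}\,\dd y<\infty
\quad\text{for some }\eps\in(0,1).
\end{equation}
Their proof of sufficiency passes to a Bellman-Harris process with infinite
mean, finds its offspring tail from Dwass's formula and a local limit theorem,
and applies the explosion theorem of Amini, Devroye, Griffiths and Olver
\cite{ADGO}. Their proof of necessity, modeled on that of Grishechkin
\cite{Grishechkin}, combines a convergence theorem for the smoothing
transform, a majorant whose verification uses convexity, and an approximation
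of $\mu_+$.

We prove the theorem without these tools and without convexity
(Theorem~\ref{thm:Poisson}). In the Poisson case, the distribution function
$F$ of the explosion time satisfies $F*\mu_+=-\log(1-F)-F$, which is of order
$F^2$ where $F$ is small. Cutting the convolution at the single point
$s=\mu_+^{-1}(x)$ gives
\begin{equation}\label{eq:idea}
x\,F(t-s)\ \le\ F*\mu_+(t)\ \le\ x\,F(t)+\mu([0,t])\,F(t-s).
\end{equation}
By the upper bound, going back in time by $\mu_+^{-1}(x)$ can reduce $F$ from
order $x$ only to order $x^2$. Since $F$ vanishes at negative times, explosion
forces $\sum_k\mu_+^{-1}(x^{2^k})<\infty$ for some $x\in(0,1)$, and this is
\eqref{eq:test}. The lower bound, applied generation by generation, gives the
converse. Both steps carry over to general point processes
(Theorem~\ref{thm:general}), where they also yield the two other explosion
theorems of \cite{AKMS}.

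The doubly exponential scale goes back to Bramson \cite{Bramson}. He treated
the critical case for branching random walks with i.i.d.\ displacements and an
offspring moment of order $2+\delta$, and characterized explosion by a series
of quantiles on this scale; see also \cite{DekkingHost} and the account in
\cite[Section 1]{ADGO}. His method contracts the clusters of simultaneous
births to obtain a tree with infinite mean offspring. On a bounded interval, a
Poisson process consists of a Poisson number of i.i.d.\ points, so
Theorem~\ref{thm:Poisson} could also be derived from Bramson's theorem by
truncation. In the Poisson case, our contribution is therefore the proof
rather than the statement.

Deciding explosion by comparing solutions of the fixed-point equation with
explicit functions is a classical method, see Grey \cite{Grey} and Komj\'athy
\cite[Section 2]{Komjathy}. Our sufficiency argument is of this type, and the
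series in it resembles the one in Vatutin's sufficient condition
\cite{Vatutin} for age-dependent processes. There is also a close parallel in
the theory of nonlinear Volterra equations $u=k*g(u)$. Series conditions for
nontrivial solutions, based on iterated pointwise estimates, appear in the
work of Bushell and Okrasi\'nski \cite{BushellOkrasinski,Okrasinski}.
Mydlarczyk \cite{Mydlarczyk} obtained a test of the form \eqref{eq:test} for
the inequality $u\le k*u^\beta$ with $0<\beta<1$ and a locally integrable
kernel $k$. None of these results is used below.

\section{Assumptions and main results}

\subsection{Crump-Mode-Jagers branching processes}

As in \cite{AKMS}, the reproduction point process $\xi=\sum_j\delta_{X_j}$ on
$[0,\infty)$ may have multiple points and is always assumed to be
\emph{locally finite}: $\xi(t):=\xi([0,t])<\infty$ almost surely for every
$t\ge0$. We list its points in increasing order, with $X_j=\infty$ if there
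are fewer than $j$ of them. We write $\mu$ for its intensity measure and
$\mu(t):=\E[\xi(t)]$.

Let $\I=\bigcup_{n\ge0}\N^n$ be the set of potential individuals, and let
$|u|$ be the length, or generation, of $u\in\I$. Given i.i.d.\ copies
$\xi_u=\sum_j\delta_{X_{u,j}}$ of $\xi$, the birth times are
$S_\varnothing:=0$ and $S_{uj}:=S_u+X_{u,j}$. Put
\[
\cZ_t:=\#\{u\in\I:S_u\le t\},\qquad
T:=\inf\{t\ge0:\cZ_t=\infty\},\qquad
M_n:=\min_{|u|=n}S_u.
\]
The process is \emph{explosive} if $\Prob(T<\infty)>0$.

By local finiteness, each generation contributes only finitely many
individuals to $\cZ_t$. Since $(M_n)$ is non-decreasing, it follows that
$\cZ_t=\infty$ if and only if $M_n\le t$ for all $n$. Thus $M_n\uparrow T$,
and
\begin{equation}\label{eq:limit}
F_n(t):=\Prob(M_n\le t)\ \downarrow\ F(t):=\Prob(T\le t)
\quad\text{as }n\to\infty.
\end{equation}
These functions are non-decreasing and vanish on $[-\infty,0)$, and $F_0=1$ on
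$[0,\infty)$. Given the ancestor's children, the one born at time $X_j$ has a
line of descent reaching generation $n+1$ by time $t$ with probability
$F_n(t-X_j)$, independently of its siblings. Hence
\begin{equation}\label{eq:recursion}
1-F_{n+1}(t)=\E\bigg[\prod_{j:\,X_j\le t}\big(1-F_n(t-X_j)\big)\bigg],
\qquad t\ge0.
\end{equation}
The product has finitely many factors, so by bounded convergence
\eqref{eq:recursion} also holds with $F$ in place of both $F_n$ and $F_{n+1}$.

\subsection{Preliminaries}

We assume throughout that
\begin{gather}
\mu(0)=1\quad\text{and}\quad\Prob(\xi(0)=1)<1,\tag{A0}\label{A0}\\
\mu(t_0)<\infty\quad\text{for some }t_0>0.\tag{A1}\label{A1}
\end{gather}
For a Poisson process the only restriction here is $\mu(0)=1$; in particular,
local finiteness gives \eqref{A1} for \emph{every} $t_0$.

Let $\mu_+$ be the restriction of $\mu$ to $(0,\infty)$. For $t\ge0$ and $x>0$
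we write
\[
\mu_+(t):=\mu((0,t]),\qquad
\mu_+^{-1}(x):=\inf\{t\ge0:\mu_+(t)\ge x\},
\]
with $\inf\emptyset=\infty$, and
$G*\mu_+(t):=\int_{(0,t]}G(t-y)\,\mu(\dd y)$. By continuity of measures,
$s=\mu_+^{-1}(x)$ satisfies
\begin{equation}\label{eq:quantile}
\mu((0,s))\le x,\qquad\text{and}\qquad
\mu((0,s])\ge x\ \text{ if $s<t_0$ for some $t_0$ as in \eqref{A1}.}
\end{equation}

\subsection{Explosion results}

The first theorem contains \cite[Theorem 2.7]{AKMS}, where $\mu_+(t)$ is in
addition required to be positive for $t>0$ and convex near zero.

\begin{theorem}\label{thm:Poisson}
If $\xi$ is a Poisson point process with $\mu(0)=1$, then the CMJ process is
explosive if and only if \eqref{eq:test} holds.
\end{theorem}

The second theorem allows arbitrary dependence among the birth times of
siblings.

\begin{theorem}\label{thm:general}
Assume \eqref{A0} and \eqref{A1}.
\begin{enumerate}
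\item[\rm(a)] If the CMJ process is explosive, then \eqref{eq:test} holds.
\item[\rm(b)] If \eqref{eq:test} holds and $\E[\xi(t_0)^{1+\delta}]<\infty$
for some $t_0,\delta>0$, then the CMJ process is explosive.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) implies both sufficient conditions stated in
\cite[Section 2.3]{AKMS}.

(i) In \cite[Theorem 2.4]{AKMS}, a second moment is assumed, together with a
growth condition which implies $\mu_+(t)\ge t$ for small $t$. Then
$\mu_+^{-1}(y)\le y$ for small $y$, so \eqref{eq:test} holds.

(ii) In \cite[Theorem 2.6]{AKMS}, the assumptions include \eqref{eq:test}, a
moment of order greater than one for $\xi((0,t_0])$, and that $\xi(0)$ is
attracted to a stable law of index $\alpha>1$. The last condition gives
$\xi(0)$ finite moments of all positive orders below $\alpha$, so (b) applies.
The independence assumption made there is not needed.
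\end{remark}

\subsection{Outline}

Section~\ref{sec:Poisson} contains the whole proof of
Theorem~\ref{thm:Poisson}. Section~\ref{sec:general} adapts it to prove
Theorem~\ref{thm:general}.

\section{Proof of Theorem \ref{thm:Poisson}}\label{sec:Poisson}

We first convert the integral into a series by Cauchy condensation.

\begin{lemma}\label{lem:series}
Let $r>1$. Condition \eqref{eq:test} holds if and only if
$\sum_{k\ge0}\mu_+^{-1}(x^{r^k})<\infty$ for some $x\in(0,1)$. In that case,
$x$ can be chosen so that both $x$ and the sum are arbitrarily small.
\end{lemma}

\begin{proof}
Put $x_k:=x^{r^k}$. The measure $\dd y/(y|\log y|)$ gives mass $\log r$ to
each interval $(x_{k+1},x_k]$, and $\mu_+^{-1}$ is non-decreasing. Therefore
\[
\sum_{k\ge1}\mu_+^{-1}(x_k)\ \le\
\frac1{\log r}\int_0^x\frac{\mu_+^{-1}(y)}{y|\log y|}\,\dd y\ \le\
\sum_{k\ge0}\mu_+^{-1}(x_k).
\]
Since replacing $x$ by $x_k$ deletes the first $k$ terms of the series, both
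claims follow.
\end{proof}

The next lemma iterates the upper bound in \eqref{eq:idea}.

\begin{lemma}\label{lem:descent}
Suppose that $\mu(t_0)<\infty$, that $F(t_0)>0$, and that $cF^2\le F*\mu_+$ on
$[0,t_0]$ for some $c\in(0,1]$. Then \eqref{eq:test} holds.
\end{lemma}

\begin{proof}
Put $m:=\mu(t_0)\ge1$ and $C:=2m/c$. We claim that, for $t\le t_0$ and $x>0$,
\begin{equation}\label{eq:step}
F(t)\ge Cx\quad\Longrightarrow\quad F\big(t-\mu_+^{-1}(x)\big)\ge Cx^2.
\end{equation}
Indeed, if $F(t)\ge Cx$, then $t\ge0$ and $x\le\frac c2F(t)$. Let
$s:=\mu_+^{-1}(x)$, and split the convolution into the parts $y<s$ and
$y\ge s$. By \eqref{eq:quantile} and the monotonicity of $F$,
\[
cF(t)^2\ \le\ F*\mu_+(t)\ \le\ xF(t)+mF(t-s)\ \le\ \tfrac c2F(t)^2+mF(t-s).
\]
Hence $F(t-s)\ge F(t)^2/C\ge Cx^2$, as claimed.

Now take $x:=F(t_0)/C\in(0,1)$. Applying \eqref{eq:step} repeatedly, we get
\[
F\bigg(t_0-\sum_{k=0}^{n-1}\mu_+^{-1}\big(x^{2^k}\big)\bigg)\ \ge\ Cx^{2^n}\ >\ 0
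\qquad\text{for all }n.
\]
As $F$ vanishes on $[-\infty,0)$, it follows that
$\sum_{k\ge0}\mu_+^{-1}(x^{2^k})\le t_0$. Lemma~\ref{lem:series} with $r=2$
gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
A Poisson process satisfies
$\E[\prod_{X_j\le t}(1-g(X_j))]=\exp(-\int_{[0,t]}g\,\dd\mu)$ for measurable
$g$ with values in $[0,1]$. Since $\mu=\delta_0+\mu_+$, equation
\eqref{eq:recursion} and its limit read
\begin{equation}\label{eq:Poisson}
F_{n+1}=1-\e^{-F_n-F_n*\mu_+}\qquad\text{and}\qquad F=1-\e^{-F-F*\mu_+}
\qquad\text{on }[0,\infty).
\end{equation}

\emph{Necessity.} If the process is explosive, then $F(t_0)>0$ for some
$t_0>0$, and $\mu(t_0)<\infty$ by local finiteness. By \eqref{eq:Poisson},
\[
F*\mu_+=-\log(1-F)-F\ \ge\ \tfrac12F^2,
\]
so Lemma~\ref{lem:descent} gives \eqref{eq:test}.

\emph{Sufficiency.} Assume \eqref{eq:test}. By Lemma~\ref{lem:series} with
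$r=3/2$, there is an $x\in(0,\frac12]$ for which
\[
x_k:=x^{(3/2)^k},\qquad s_k:=\mu_+^{-1}(x_k),\qquad a_k:=\sum_{j\ge k}s_j
\]
are all finite. We show by induction on $n$ that
\begin{equation}\label{eq:induction}
F_n(a_k)\ge x_k^2\qquad\text{for all }k\ge0.
\end{equation}
This is clear for $n=0$, since $F_0(a_k)=1$. Suppose it holds for $n$. The
interval $(0,s_k]$ has $\mu$-mass at least $x_k$ by \eqref{eq:quantile}, and
$a_k-s_k=a_{k+1}$. Keeping only this interval in the convolution, we obtain
\[
F_n(a_k)+F_n*\mu_+(a_k)\ \ge\ x_k^2+x_kx_{k+1}^2\ =\ x_k^2+x_k^4
\ \ge\ -\log(1-x_k^2),
\]
because $-\log(1-p)\le p+p^2$ for $0\le p\le\frac12$. By \eqref{eq:Poisson},
this means that $F_{n+1}(a_k)\ge x_k^2$, which completes the induction.
Letting $n\to\infty$ in \eqref{eq:induction} and using \eqref{eq:limit}, we
conclude that $\Prob(T\le a_0)\ge x^2>0$.
\end{proof}

\section{General reproduction -- Proof of Theorem \ref{thm:general}}
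\label{sec:general}

Formula \eqref{eq:Poisson} is no longer available, so we estimate the product
in \eqref{eq:recursion} directly.

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Let the process be explosive and take $t_0$ from \eqref{A1}. We check the two
remaining hypotheses of Lemma~\ref{lem:descent}.

The first, $F(t_0)>0$, is known \cite[Claim 2.3]{Komjathy}, and we include a
proof. If $F(t_0)=0$, then almost surely every individual has only finitely
many descendants within time $t_0$ of its own birth. No member of generation
$n$ is born before $M_n$, so local finiteness gives $\cZ_{M_n+t_0}<\infty$
whenever $M_n<\infty$. Thus $T\ge M_n+t_0$ for all $n$. Since $M_n\uparrow T$,
this forces $T=\infty$ almost surely, a contradiction.

For the second, fix $t\in[0,t_0]$ and put $p:=F(t)$. In the limiting form of
\eqref{eq:recursion}, the children born at time zero contribute the factor
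$(1-p)^{\xi(0)}$. The inequality $1-\prod_ib_i\le\sum_i(1-b_i)$ for
$b_i\in[0,1]$ therefore gives
\[
p\ \le\ \E\big[1-(1-p)^{\xi(0)}\big]+F*\mu_+(t).
\]
Since $\E[\xi(0)]=1$, this says that $\E[h(\xi(0))]\le F*\mu_+(t)$, where
$h(k):=(1-p)^k-1+kp$. We have $h(0)=h(1)=0$, $h(2)=p^2$ and
$h(k+1)-h(k)=p-p(1-p)^k\ge0$. Consequently,
\[
cF(t)^2\le F*\mu_+(t)\qquad\text{with }c:=\Prob(\xi(0)\ge2),
\]
and $c>0$ by \eqref{A0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
We may assume that $\delta\le1$. Put $K:=\E[\xi(t_0)^{1+\delta}]$ and
$r:=1+\delta/3$, and define
\[
x_k:=x^{r^k},\qquad s_k:=\mu_+^{-1}(x_k),\qquad a_k:=\sum_{j\ge k}s_j,\qquad
p_k:=x_k^{3/\delta}.
\]
By Lemma~\ref{lem:series}, we can choose $x\in(0,1)$ such that $Kx\le1$ and
$a_0<t_0$. Note that $p_{k+1}=p_kx_k$ and $p_k^{\delta}=x_k^3$.

We show by induction on $n$ that $F_n(a_k)\ge p_k$ for all $k\ge0$. The case
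$n=0$ is clear. Assume the claim for $n$, fix $k$, and let
\[
V:=p_k\,\xi(0)+p_{k+1}\,\xi((0,s_k]).
\]
Then $V\le p_k\,\xi(t_0)$, and $\E[V]\ge p_k+p_kx_k^2$ by
\eqref{eq:quantile}. The induction hypothesis and the inequality
$1-y\le\e^{-y}$ show that the product in \eqref{eq:recursion} at $t=a_k$ is at
most $\e^{-V}$. Moreover, $1-\e^{-v}\ge v-v^{1+\delta}$ for all $v\ge0$: for
$v\le1$ this follows from $1-\e^{-v}\ge v-v^2/2$, and for $v>1$ the right-hand
side is negative. Hence
\[
F_{n+1}(a_k)\ \ge\ \E[V]-\E[V^{1+\delta}]\ \ge\ p_k+p_kx_k^2-Kp_kx_k^3\ \ge\ p_k.
\]
This completes the induction, and \eqref{eq:limit} gives
$\Prob(T\le a_0)\ge p_0>0$.
\end{proof}

\end{document}
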